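\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Pj}{\mathbf{P}}
\newcommand{\encyc}{\mathcal{E}}
\newcommand{\cp}{\mathbf{p}}
\newcommand{\cq}{\mathbf{q}}
\newcommand{\crr}{\mathbf{r}}
\newcommand{\cs}{\mathbf{s}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\Vxs}{Vxs}

\begin{document}

\title{A short proof of the finiteness theorem for area relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The areas of the triangles in a triangulation $T$ of a square satisfy a polynomial $p_T$ that depends only on the combinatorics of $T$. Abrams and Pommersheim proved that only finitely many irreducible factors arise when all but $l$ variables of some $p_T$ are set to zero, and that for $l\ge 2$ all of them arise from triangulations with at most $3l-2$ triangles. We give a short proof of this theorem and of their theorem on the points of the hypersurface $p_T=0$. We take a limit of drawings in the projective plane and then make the triangulation as small as possible. This single minimization removes the vertices at infinity and bounds the number of triangles, so no analysis of the base locus of the area map is needed.
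\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Areas in a triangulated square}
Triangulate a square, and let the interior vertices move freely. The areas of the triangles change, but they always satisfy a homogeneous polynomial equation. Abrams and Pommersheim \cite{AP14}, motivated by Monsky's equidissection theorem \cite{Monsky}, showed that each combinatorial triangulation $T$ has essentially one irreducible equation of this kind. It is the \emph{area polynomial} $p_T$, and it has one variable for each triangle.

\begin{example}\label{ex:first}
Join a single interior vertex to the four corners, and call the areas $A,B,C,D$ in cyclic order. Two opposite triangles make up half of the square, so $p_T=A-B+C-D$. Setting two of the variables to zero leaves a sum or a difference of the other two, up to sign.
\end{example}

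Large triangulations have complicated area polynomials. The coefficients are known modulo $2$ \cite{AP22}, and the leading coefficients are $\pm1$ \cite{AP24}. Our subject is a third structural result, the main theorem of \cite{AP23}.

\subsection{Finiteness of the encyclopedia}
An \emph{$l$-variable specialization} of $p_T$ is obtained by setting all but $l$ of its variables to zero. Let $\encyc_l$ be the set of irreducible factors of all these specializations, for all $T$, taken up to scaling and renaming of variables. In \cite{AP23} this set is called the $l$th volume of the \emph{area encyclopedia}.

\begin{mainthm}[{\cite[Main Theorem 1]{AP23}}; see Theorem \ref{thm:finite}]\label{main:finite}
Every $\encyc_l$ is finite and computable. For $l\ge2$, each of its members comes from a triangulation with at most $3l-2$ triangles.
\end{mainthm}

The difficulty is that a zero of $p_T$ need not be the list of areas of any drawing of $T$, even a complex one. The zero set $V(T)$ is only the closure of the image $\im\area$ of the area map. The second theorem controls the difference.

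\begin{mainthm}[{\cite[Main Theorem 3 and \S4]{AP23}}; see Corollary \ref{cor:points}]\label{main:points}
If $w\in V(T)$ is not in $\im\area$, then some set of coordinates of $w$, not all zero, has sum zero. If moreover the sum of all the coordinates of $w$ is nonzero, the set can be chosen so that replacing its members by zeros gives a point of $\im\area$.
\end{mainthm}

The purpose of this paper is to give a short proof of both theorems.

\subsection{Limits and pruning}
The original proof has two stages. The first \cite[\S\S3--4 and Appendix]{AP23} establishes Main Theorem \ref{main:points}. It follows analytic paths into the base locus of the area map, locates cycles called bubbles, estimates the areas inside them, and bursts them repeatedly, with an order of vanishing to guarantee termination. The second stage \cite[\S5]{AP23} starts from a drawing in $\C^2$ with no vanishing sum of nonzero areas and simplifies the triangulation until its size is bounded.

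Our observation is that the second stage can be made to do the work of the first. We fix the boundary square and take a limit of drawings in the projective plane, where a limit exists by compactness. A triangle with a vertex at infinity is then degenerate. Next we simplify the limit, allowing ourselves to discard triangles whatever their areas may be. This process, which we call \emph{pruning}, depends only on collinearity, so it makes sense in the projective plane. When it stops, every vertex belongs to a nondegenerate triangle, and so no vertex is at infinity. The remaining triangles still have total area $1$, and so the discarded coordinates sum to zero.

Both ingredients have precedents. The passage to the projective plane, equation \eqref{eq:det} below, and the degeneracy of triangles with a vertex at infinity appear in Frolov's proof \cite{Frolov} that a polygon has only finitely many triangulations with prescribed positive areas. Frolov goes on to walk around each region containing vertices at infinity and to show that its boundary lies on a line; we do not need that step. Deleting the inside of a $3$-cycle, contracting an edge of length zero, and the count that produces $3l-2$ are taken from \cite[\S5]{AP23}, and our last section follows the outline of \cite[\S7]{AP23}. What is new is to prune \emph{before} returning to the affine plane, with no hypothesis on the areas.

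The paper has two parts. Part 1 proves Main Theorem \ref{main:points} together with the bound on the number of triangles, and Part 2 deduces Main Theorem \ref{main:finite}. From the literature on areas we use only the existence of $p_T$, which is needed to state the theorems. We do not revisit the tables and illustrations of \cite{AP23}.

\part{Limits of drawings}

In this part we show that a point of the area variety with nonzero coordinate sum becomes the list of areas of an actual drawing once a set of coordinates with sum zero is discarded. The precise statement is Theorem \ref{thm:realize}.

\section{Background}

We use the terminology of \cite{AP23}, with the addition of framed drawings.

\begin{defn}[Triangulation, corner]
A \emph{triangulation} is an oriented simplicial disk $T$ whose boundary is a $4$-cycle $\cp\cq\crr\cs$, listed in the direction of the orientation. These four vertices are the \emph{corners}, and the rest are \emph{interior}.
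\end{defn}

By Euler's formula, a triangulation with $k$ interior vertices has $2k+2$ triangles.

\begin{defn}[Drawing, area vector]
A \emph{drawing} of $T$ is a map $\rho$ from the vertex set $\Vxs(T)$ to $\C^2$ with $\rho(\cp)+\rho(\crr)=\rho(\cq)+\rho(\cs)$. It is \emph{framed} if it sends $\cp,\cq,\crr,\cs$ to $(0,0),(1,0),(1,1),(0,1)$ respectively. The \emph{area} of an oriented triangle $\Delta=tuv$ of $T$ is
\[
a_\Delta(\rho)=\tfrac12\bigl(\det(\rho(t),\rho(u))+\det(\rho(u),\rho(v))+\det(\rho(v),\rho(t))\bigr),
\]
and the \emph{area vector} of $\rho$ is $(a_\Delta(\rho))_\Delta$.
\end{defn}

When the areas are added, the terms belonging to interior edges cancel. The total is therefore the area $\det(\rho(\cq)-\rho(\cp),\rho(\cs)-\rho(\cp))$ of the boundary parallelogram. In particular, \emph{the areas in a framed drawing sum to $1$}.

\begin{defn}[Area variety]
Let $Y(T)$ be the complex projective space with a coordinate $A_\Delta$ for each triangle $\Delta$. We write $\im\area\subset Y(T)$ for the set of points represented by nonzero area vectors of drawings of $T$. Its Zariski closure is the \emph{area variety} $V(T)$.
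\end{defn}

\begin{thm}[\cite{AP14}]
The area variety is an irreducible hypersurface in $Y(T)$. It is the zero set of an irreducible homogeneous integer polynomial $p_T$, unique up to sign.
\end{thm}

Let $H\subset Y(T)$ be the hyperplane on which the coordinates sum to zero. We always scale a point outside $H$ so that its coordinates sum to $1$. A drawing of nonzero total area can be framed by an invertible affine map, which multiplies all areas by the same nonzero number. Hence $\im\area\setminus H$ is exactly the set of area vectors of framed drawings, and this is the image of a polynomial map on $\C^{2k}$. The image of a polynomial map is constructible, so its Zariski closure equals its closure in the usual topology \cite[Ch.~I, \S\S8, 10]{Mumford}. Thus \emph{every $w\in V(T)\setminus H$ is a limit of area vectors of framed drawings}.

\section{The projective plane: limits and pruning}

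\subsection{Taking limits}
We regard $\C^2$ as a subset of the complex projective plane $\Pj^2$ by $(x,y)\mapsto[x:y:1]$.

\begin{defn}[Projective drawing, degenerate triangle]
A \emph{projective drawing} of $T$ is a map $\rho:\Vxs(T)\to\Pj^2$ that places the corners as in a framed drawing. A triangle of $T$ is \emph{degenerate} in $\rho$ if some line contains the images of its three vertices.
\end{defn}

A projective drawing with all of its values in $\C^2$ is a framed drawing, and its degenerate triangles are those of area zero.

\begin{lem}[Limit Lemma]\label{lem:limit}
Let $w\in V(T)\setminus H$. There is a projective drawing of $T$ in which every nondegenerate triangle $\Delta$ has its vertices in $\C^2$ and has area $w_\Delta$.
\end{lem}

\begin{proof}
Choose framed drawings $\rho_m$ whose area vectors converge to $w$. Represent each point $\rho_m(v)\in\Pj^2$ by a unit vector $\xi_m(v)\in\C^3$, with last coordinate $z_m(v)$. For every triangle $\Delta=tuv$ we have
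\begin{equation}\label{eq:det}
\det\bigl(\xi_m(t),\xi_m(u),\xi_m(v)\bigr)=2\,z_m(t)\,z_m(u)\,z_m(v)\;a_\Delta(\rho_m).
\end{equation}
Pass to a subsequence along which each $\xi_m(v)$ converges to a unit vector $\xi(v)$, with last coordinate $z(v)$. The points $\rho(v)=[\xi(v)]$ form a projective drawing, and
\[
\det\bigl(\xi(t),\xi(u),\xi(v)\bigr)=2\,z(t)\,z(u)\,z(v)\;w_\Delta .
\]
If $\Delta$ is nondegenerate in $\rho$, the left side is nonzero. Then $z(t)z(u)z(v)\neq0$, so the three vertices lie in $\C^2$. Dividing by $2z(t)z(u)z(v)$ shows that the area is $w_\Delta$.
\end{proof}

\subsection{Pruning}
A pruning may lose nondegenerate triangles, but it may not create or move any. Areas play no role in this subsection.

\begin{defn}[Pruning, source]
Let $\rho$ and $\rho'$ be projective drawings of $T$ and $T'$. We call $\rho'$ a \emph{pruning} of $\rho$ if there is a simplicial map $\phi:T\to T'$, taking each corner to the corner of the same name, such that for every nondegenerate triangle $\Delta'$ of $\rho'$:
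\begin{enumerate}
\item[(i)] exactly one triangle $\Delta$ of $T$, the \emph{source} of $\Delta'$, is mapped onto $\Delta'$;
\item[(ii)] $\phi$ preserves the orientation of $\Delta$, and $\rho=\rho'\circ\phi$ on the vertices of $\Delta$.
\end{enumerate}
\end{defn}

Every projective drawing is a pruning of itself. By (ii) sources are nondegenerate, so composing the simplicial maps shows that a pruning of a pruning is a pruning.

\begin{lem}[Pruning Lemma]\label{lem:prune}
Every projective drawing has a pruning in which each corner belongs to at least one nondegenerate triangle and each interior vertex belongs to at least two.
\end{lem}

\begin{proof}
Call a projective drawing \emph{minimal} if it has no pruning with fewer vertices. Among the prunings of the given drawing, one with the fewest vertices is minimal. It therefore suffices to show that a minimal projective drawing $\rho$ of a triangulation $T$ has the stated property.

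\smallskip
\emph{Step 1. In a minimal drawing, adjacent vertices have distinct images.}
Suppose that $uv$ is an edge with $\rho(u)=\rho(v)$. The corners have distinct images, so we may assume that $v$ is interior. Let $u=u_0,u_1,\dots,u_{d-1}$ be the neighbors of $v$ in the cyclic order given by the orientation. There are two cases, shown in Figure \ref{fig:moves}.

Suppose first that $u$ is adjacent to $u_i$ for some $i$ with $2\le i\le d-2$. The $3$-cycle $uvu_i$ is not a triangle of $T$, so it bounds a disk with at least one vertex in its interior. Form $T'$ by replacing this disk with the single triangle $uvu_i$, which is degenerate because $\rho(u)=\rho(v)$. Let $\phi$ send the deleted vertices to $u$ and fix the others. It maps the disk into the new triangle and is the identity on all triangles outside the disk.

Otherwise, form $T'$ by deleting $v$ and filling the hole with the triangles $uu_iu_{i+1}$ for $1\le i\le d-2$. None of the new diagonals $uu_i$ is already an edge, so $T'$ is a triangulation. (If $d=3$ there are no diagonals, and the one new triangle is not already in $T$ because a disk does not contain the boundary of a tetrahedron.) Let $\phi$ send $v$ to $u$ and fix the other vertices. It collapses the two triangles containing $uv$, and it matches the other triangles of $T$ bijectively with those of $T'$, preserving orientations. Also $\rho\circ\phi=\rho$.

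In both cases the restriction of $\rho$ to $\Vxs(T')$ is a pruning with fewer vertices, a contradiction.

\smallskip
\emph{Step 2. Every vertex belongs to enough nondegenerate triangles.}
By Step 1, each edge of $T$ determines a line in $\Pj^2$, and the edges of a degenerate triangle all determine the same line. Suppose that $v$ is a corner belonging to no nondegenerate triangle, or an interior vertex belonging to at most one. Then we can turn about $v$ from any edge at $v$ to any other while crossing only degenerate triangles. So $v$ and all its neighbors are drawn on one line.

This is impossible for a corner, since its neighbors include the two adjacent corners of the square. If $v$ is interior, redraw it at the position of one of its neighbors. The triangles at $v$ are all still degenerate and no other triangle has moved, so the new drawing is a pruning of $\rho$, with $\phi$ the identity. It has the same number of vertices as $\rho$ and is therefore minimal too. This contradicts Step 1.
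\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8,every node/.style={font=\small}]
\begin{scope}
\draw (0,0)--(2,0)--(1,1.8)--cycle;
\draw (0,0)--(1,.65)--(2,0) (1,.65)--(1,1.8);
\draw[very thick] (0,0)--(2,0);
\node[below] at (0,0) {$u$};
\node[below] at (2,0) {$v$};
\node[above] at (1,1.8) {$u_i$};
\end{scope}
\draw[->] (2.15,.9)--(2.85,.9);
\begin{scope}[xshift=3cm]
\draw (0,0)--(2,0)--(1,1.8)--cycle;
\draw[very thick] (0,0)--(2,0);
\node[below] at (0,0) {$u$};
\node[below] at (2,0) {$v$};
\node[above] at (1,1.8) {$u_i$};
\end{scope}
\begin{scope}[xshift=7cm]
\draw (0,.9)--(.7,0)--(1.9,.3)--(1.9,1.5)--(.7,1.8)--cycle;
\draw (.7,0)--(1.1,.9)--(1.9,.3) (1.9,1.5)--(1.1,.9)--(.7,1.8);
\draw[very thick] (0,.9)--(1.1,.9);
\node[left] at (0,.9) {$u$};
\node[right] at (1.2,.9) {$v$};
\end{scope}
\draw[->] (9.2,.9)--(9.9,.9);
\begin{scope}[xshift=10.6cm]
\draw (0,.9)--(.7,0)--(1.9,.3)--(1.9,1.5)--(.7,1.8)--cycle;
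\draw (1.9,.3)--(0,.9)--(1.9,1.5);
\node[left] at (0,.9) {$u$};
\end{scope}
\end{tikzpicture}
\caption{The two moves of Step 1. The ends of the heavy edge have the same image under $\rho$.}
\label{fig:moves}
\end{figure}

\section{Realizing points of the area variety}

We now apply the two lemmas in succession.

\begin{thm}[Realization]\label{thm:realize}
Let $w\in V(T)\setminus H$, scaled so that its coordinates sum to $1$. There is a set $S$ of triangles of $T$, with $w_\Delta\ne0$ for all $\Delta\in S$, such that:
\begin{enumerate}
\item some triangulation with at most $3|S|-2$ triangles has a framed drawing with exactly $|S|$ nondegenerate triangles, whose areas are the numbers $w_\Delta$, $\Delta\in S$;
\item $\sum_{\Delta\notin S}w_\Delta=0$;
\item $T$ has a framed drawing in which the area of $\Delta$ is $w_\Delta$ for $\Delta\in S$ and is $0$ for $\Delta\notin S$.
\end{enumerate}
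\end{thm}

\begin{proof}
Take $\rho$ from the Limit Lemma. Let $\rho'$ be a pruning of $\rho$ as in the Pruning Lemma, with simplicial map $\phi:T\to T'$, and let $S$ be the set of sources. A nondegenerate triangle of $\rho'$ is drawn exactly as its source $\Delta$ is, so it lies in $\C^2$ and has area $w_\Delta\neq0$. Every vertex of $T'$ belongs to such a triangle. Hence $\rho'$ is a framed drawing.

Suppose $T'$ has $k$ interior vertices. Counting incidences between vertices and nondegenerate triangles gives $3|S|\ge 2k+4$. So $T'$ has $2k+2\le 3|S|-2$ triangles, which proves (1).

The areas in $\rho'$ sum to $1$, so $\sum_{\Delta\in S}w_\Delta=1$. This proves (2).

For (3), take the framed drawing $\rho'\circ\phi$ of $T$. It agrees with $\rho$ on each triangle of $S$. Any other triangle is mapped by $\phi$ to a vertex, an edge, or a degenerate triangle of $\rho'$, and so has area zero.
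\end{proof}

\begin{cor}[See Main Theorem \ref{main:points}]\label{cor:points}
Let $w\in V(T)\setminus\im\area$. Either $w\in H$, or there is a set of coordinates of $w$, not all zero, that has sum zero and whose replacement by zeros gives a point of $\im\area$.
\end{cor}

\begin{proof}
If $w\notin H$, take the coordinates outside $S$. They are not all zero, since otherwise (3) would put $w$ in $\im\area$.
\end{proof}

When $w\in H$, the set of all coordinates has sum zero, so Main Theorem \ref{main:points} is proved. We also recover the following known fact, which is needed in Part 2.

\begin{cor}\label{cor:one}
No point of $V(T)$ has exactly one nonzero coordinate.
\end{cor}

\begin{proof}
Such a point is not in $H$, and for it $|S|\le1$. By (1) there would be a triangulation with at most one triangle, whereas every triangulation has at least two.
\end{proof}

\begin{example}[Pruning a bubble]
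The following is the first example of a bubble in \cite[\S3.1]{AP23}, rescaled so that the drawings are framed. Start with the triangles
\[
\cp\cq v_1,\quad \cq v_3v_1,\quad \cq\crr v_3,\quad \crr\cs v_3,\quad \cs v_2v_3,\quad \cs\cp v_2,\quad \cp v_1v_2,\quad v_1v_3v_2,
\]
and split the last one into three at a new vertex $\star$. Fix distinct numbers $c_1,c_2,c_3$, draw $v_j$ at $(0,c_j\epsilon)$ and $\star$ at $(1/\epsilon,0)$, and let $\epsilon\to0$. The areas of $\cq\crr v_3$ and $\crr\cs v_3$ tend to $\frac12$. The triangles at $\star$ have areas $\frac12(c_1-c_3)$, $\frac12(c_3-c_2)$ and $\frac12(c_2-c_1)$ throughout, and the other five areas tend to $0$.

In the projective limit, $\star$ is at infinity and each $v_j$ coincides with $\cp$. The first move of Step 1 deletes $\star$. Three applications of the second move then leave the square cut along its diagonal $\cp\crr$. Thus $S=\{\cq\crr v_3,\crr\cs v_3\}$, and the three nonzero coordinates that were discarded sum to zero.
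\end{example}

\part{The encyclopedia}

It remains to pass from points of $V(T)$ to factors of polynomials. For this we need only Theorem \ref{thm:realize} and the Nullstellensatz.

\section{Finiteness of each volume}

\begin{defn}[Specialization, encyclopedia]
For a set $L$ of $l$ triangles of $T$, the \emph{$l$-variable specialization} $p_T|_L$ is the result of setting $A_\Delta=0$ in $p_T$ for all $\Delta\notin L$. The set $\encyc_l$ consists of the irreducible factors over $\Q$ of all $l$-variable specializations of all area polynomials, up to nonzero scalars and renaming of variables.
\end{defn}

By Corollary \ref{cor:one}, a specialization does not vanish at any point with exactly one nonzero coordinate. In particular it is a nonzero homogeneous polynomial, and its factors are homogeneous.

\begin{thm}[Finiteness, see Main Theorem \ref{main:finite}]\label{thm:finite}
We have $\encyc_1=\{A\}$. For $l\ge2$, every $q\in\encyc_l$ divides, after renaming of variables, an $l$-variable specialization of $p_{T'}$ for some triangulation $T'$ with at most $3l-2$ triangles. Consequently every $\encyc_l$ is finite and computable.
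\end{thm}

We first restate Theorem \ref{thm:realize} for zeros of specializations. For positive real $a_i$, the following is Main Theorem 2.5 of \cite{AP23}.

\begin{prop}\label{prop:small}
Let $a=(a_1,\dots,a_l)\in\C^l$ be a zero of $p_T|_L$, and suppose that no nonempty subset of its coordinates sums to zero. Then some triangulation with at most $3l-2$ triangles has a drawing with exactly $l$ nondegenerate triangles, of areas $a_1,\dots,a_l$. The drawing can be taken to be a framed drawing scaled by $\sqrt{a_1+\dots+a_l}$.
\end{prop}

\begin{proof}
By scaling we may assume that $\sum a_i=1$. Extend $a$ by zeros to a point $w\in V(T)\setminus H$, and apply Theorem \ref{thm:realize}. Since $w$ is nonzero on $S$, we have $S\subset L$. By (2) the coordinates in $L\setminus S$ sum to zero, so $S=L$. Now (1) gives the drawing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
A nonzero homogeneous polynomial in one variable is a monomial, so $\encyc_1=\{A\}$.

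Let $l\ge2$, and let $q(A_1,\dots,A_l)$ be an irreducible factor of $p_T|_L$. Let $\mathcal F$ be the set of all $l$-variable specializations of the polynomials $p_{T'}$, where $T'$ has at most $3l-2$ triangles, with the variables named $A_1,\dots,A_l$ in every possible order. This is a finite set of nonzero polynomials. For each nonempty $I\subset\{1,\dots,l\}$ put $\sigma_I=\sum_{i\in I}A_i$.

By Proposition \ref{prop:small}, a complex zero of $q$ at which no $\sigma_I$ vanishes is a zero of a member of $\mathcal F$. Therefore
\[
\prod_{I}\sigma_I\cdot\prod_{f\in\mathcal F}f
\]
vanishes at every complex zero of $q$. By the Nullstellensatz $q$ divides a power of this product, and since $q$ is irreducible it divides one of the factors. If that factor is in $\mathcal F$, we have the desired $T'$.

Otherwise $q$ is a scalar multiple of some $\sigma_I$. Then $I=\{1,\dots,l\}$, because for $j\notin I$ the polynomial $q$ would vanish at the $j$th standard basis vector, contrary to Corollary \ref{cor:one}. So it suffices to show that $\pm(A_1+\dots+A_l)$ itself belongs to $\mathcal F$. Cut the square along $\cp\crr$, and insert $l-1$ vertices into one half, each time splitting a triangle into three. The resulting $T'$ has $2l\le 3l-2$ triangles. A diagonal bisects the area of a parallelogram, so
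\[
p_{T'}=\pm(A_1+\dots+A_{2l-1}-B),
\]
where $B$ is the variable of the undivided half. Specializing to $A_1,\dots,A_l$ gives the required polynomial.

Thus $\encyc_l$ consists exactly of the irreducible factors of the members of $\mathcal F$, and so it is finite. To compute it, list the triangulations with at most $3l-2$ triangles, find each $p_{T'}$ by eliminating the vertex coordinates from the equations $A_\Delta=a_\Delta(\rho)$, and factor the specializations over $\Q$.
\end{proof}

The same argument gives the finiteness and the bound $3l-2$ for irreducible factors over $\C$.

\begin{example}
For $l=2$ we need the triangulations with at most four triangles. These are the square cut along a diagonal, the same with one half split into three, and the triangulation of Example \ref{ex:first}. Their area polynomials are $A-B$, $A+B+C-D$ and $A-B+C-D$. Hence $\encyc_2=\{A+B,\ A-B\}$, as found in \cite{AP23}.
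\end{example}

\end{document}
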